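# Residues and minimal extensions: a short proof of Schnell's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnell proved that residues of rational forms describe the minimal extension of the vanishing cohomology of the hyperplane sections of a smooth projective variety $X$, together with its Hodge filtration. We give a short proof of the full theorem. The main difficulty is to exclude direct summands supported on the dual variety, and known proofs do this with a characteristic cycle computation or with Radon inversion. We work on the vector space of sections, where a count of degrees turns every filtered endomorphism into an endomorphism of the line bundle $\omega_X$. Such an endomorphism is a scalar, so there is only one summand.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a connected smooth complex projective variety of dimension $n\ge 1$, and let $L$ be a very ample line bundle. Put $V=H^0(X,L)$, let $P$ be the projective space of lines in $V$, and put $d=\dim P$. We use algebraic left $\mathcal D$-modules. Constructible sheaves are taken in the analytic topology.

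For $B=P$ or $B=V$, let $\mathcal X_B\subset B\times X$ be the incidence divisor $\{(s,x):s(x)=0\}$. It is smooth, being a projective bundle or a vector bundle over $X$. Write $\mathrm{pr}:B\times X\to B$ and $\pi:\mathcal X_B\to B$ for the projections. Set
$$
A^p_k=\mathrm{pr}_*\,\Omega^p_{B\times X/B}(k\mathcal X_B)\quad(k\ge1),\qquad A^p_k=0\quad(k\le 0),\qquad A^p=\bigcup_k A^p_k .
$$
Differentiation along $B$ makes $A^p$ a $\mathcal D_B$-module. The exterior derivative along $X$ is a $\mathcal D_B$-linear map $\delta:A^p\to A^{p+1}$.

Let $j:P^{sm}\hookrightarrow P$ be the open set of smooth hyperplane sections $X_s$. The vanishing cohomology groups
$$
\ker\big(H^{n-1}(X_s,\mathbb Q)\to H^{n+1}(X,\mathbb Q)\big)
$$
form a variation of Hodge structure $\mathbb W$ on $P^{sm}$. Let $\mathcal W$ be its flat bundle. Taking residues fibre by fibre gives a map $\operatorname{Res}:A^n\to j_*\mathcal W$ on $P$. Schnell's filtered module is
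$$
\mathcal M=\operatorname{Res}(A^n),\qquad F_k\mathcal M=\operatorname{Res}(A^n_k).
$$

**Theorem** (Schnell [Sch, Theorem A]). *Assume $\mathcal W\neq0$.*

1. *$\mathcal M$ is regular holonomic, and is the minimal extension of $\mathcal W$ from $P^{sm}$ to $P$.*

2. *Suppose that*
$$
H^q(X,\Omega^p_X\otimes L^k)=0\quad\text{for all }p\ge0\text{ and }q,k>0. \tag{$*$}
$$
*Then $(\mathcal M,F_{\bullet+n})$ underlies the polarized Hodge module obtained by intermediate extension of $\mathbb W$.*

3. *The complex $\mathrm{DR}(\mathcal M)$ is constructible, and for every $k\ge 0$ there is an isomorphism of sheaves on $P$*
$$
R^{n-1+k}\pi_*\mathbb C\;\simeq\;\mathcal H^{k-d}\,\mathrm{DR}(\mathcal M)\;\oplus\; H^{n-1-k}(X,\mathbb C)_P .
$$

### 1.2. Known proofs

Over $P^{sm}$, the description of the Hodge filtration by pole order is due to Griffiths [Gri] and Green [Gre]. To extend it over $P$, one studies the decomposition theorem for $\pi$. The central point is that no summand is supported on the dual variety $P\setminus P^{sm}$. Brosnan, Fang, Nie and Pearlstein [BFNP] proved this for sufficiently ample $L$. I know two arguments that assume only $\mathcal W\ne0$.

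*Characteristic cycles.* Schnell [Sch] first proves a vanishing theorem for the sheaves in the Hodge filtration, using two spectral sequences and Bott vanishing. He combines it with a Koszul resolution of the critical locus of $\pi$ to compute a characteristic cycle. He concludes from a multiplicity count and the irreducibility of the monodromy on vanishing cohomology.

*The Radon transform.* Beilinson [Bei] applies Brylinski's theorem [Bry] that the Radon transform is an equivalence between perverse sheaves modulo constants on dual projective spaces. See [Nag, §4] for an account. The equivalence shows that there is at most one nonconstant simple summand. This is the shortest earlier argument I know. Its work is done by Brylinski's theorem, which requires the exactness of the transform modulo constants and an inversion formula. To obtain the theorem above, one must still add the comparison with residues and Hodge filtrations, as in §3 below.

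### 1.3. What is new

The new contribution is the proof of the central point. In §3 we define a pure Hodge module $E_V$ on the affine space $V$, as a quotient of $A^n$. In §4 we prove:

**Proposition.** *Every endomorphism of the filtered $\mathcal D_V$-module $E_V$ is a scalar.*

The proof uses the homogeneity of rational forms and the equality $H^0(X,\mathcal O_X)=\mathbb C$. It replaces both arguments of §1.2. We need no characteristic varieties, no Lefschetz pencils or monodromy theorems, no Radon or Fourier transform, and no information about singular hyperplane sections.

We do use the foundations of Saito's theory, in whose terms part 2 is stated. These are listed in §2, and all of them are also used in [Sch]. No result of [Sch], [BFNP], [Bei] or [Bry] is used.

Two ideas are borrowed. The exact sequence (1) is also Schnell's starting point, and he credits the use of Hodge modules here to [BFNP]. The differentiation formula (4) is classical [Gri]. It says that the derivatives on $V$ act like the homogeneous coordinates of $X$, a principle that also underlies [Bry] and the hypergeometric systems of [GKZ].

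## 2. Standard facts about Hodge modules

All varieties in this section are smooth and connected. Pure Hodge modules are polarizable. We denote a Hodge module and its underlying $\mathcal D$-module by the same letter.

**(S1)** [Sa2, §§2, 4]. Mixed Hodge modules form an abelian category. The functor to $\mathcal D$-modules is exact and faithful, and its values are regular holonomic with constructible de Rham complex. Morphisms are strict for the Hodge filtration $F$. Tate twists satisfy $F_p(M(-1))=F_{p+1}M$.

**(S2)** [Sa1, §§5.1–5.2]. Pure Hodge modules on $Y$ are semisimple, and their subquotients are pure. A simple one has *strict support* $Z$ for some irreducible $Z\subset Y$. This means that its $\mathcal D$-module has support $Z$ and has no nonzero submodule or quotient with smaller support. A pure Hodge module with strict support $Y$ is the intermediate extension of its restriction to any dense open set. It is torsion-free over $\mathcal O_Y$, because the torsion is a $\mathcal D$-submodule with smaller support.

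**(S3)** [Sa1, Théorème 5.3.1 and §5.4]. Let $f:Z\to Y$ be projective, and put $K^i=H^if_*\mathbb Q_Z^H[\dim Z]$. Then $K^i$ is pure, $K^{-i}\simeq K^i(i)$, and
$$
Rf_*\mathbb C_Z[\dim Z]\simeq\bigoplus_i\mathrm{DR}(K^i)[-i].
$$

**(S4)** [Sa2, Theorem 2.14]. Let $M$ be a mixed Hodge module on $B\times X$. Let $C$ be its relative de Rham complex, placed in degrees $-n,\dots,0$ and filtered by
$$
F_pC^{-a}=\Omega^{n-a}_{B\times X/B}\otimes F_{p+n-a}M .
$$
Then $R^i\mathrm{pr}_*C$ underlies $H^i\mathrm{pr}_*M$. The map $R^i\mathrm{pr}_*F_pC\to R^i\mathrm{pr}_*C$ is injective, and its image is the step $F_p$ of the Hodge filtration.

**(S5)** [Sa2, (4.4.1)], [Sa3, Corollary 4.3]. Let $\iota:Z\hookrightarrow Y$ be a smooth divisor with complement $g:U\hookrightarrow Y$. The localization triangle gives an exact sequence
$$
0\to\mathbb Q^H_Y[\dim Y]\to g_*\mathbb Q^H_U[\dim Y]\to \iota_*\mathbb Q^H_Z(-1)[\dim Z]\to0 .
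$$
The first map is the inclusion $\mathcal O_Y\subset\mathcal O_Y(*Z)$. The middle term has $F_p=\mathcal O_Y((p+1)Z)$ for $p\ge0$, and $F_p=0$ for $p<0$.

## 3. The Hodge module $E_B$

Let $B=P$ or $V$. Apply (S5) to $\mathcal X_B\subset B\times X$ and push forward to $B$. We obtain a long exact sequence of mixed Hodge modules
$$
\cdots\to H^{n+i}(X)\otimes\mathcal O_B\to N^i\to K^i(-1)\to H^{n+i+1}(X)\otimes\mathcal O_B\to N^{i+1}\to\cdots \tag{1}
$$
Here $H^m(X)\otimes\mathcal O_B$ has the trivial connection, and
$$
N^i=R^{n+i}\mathrm{pr}_*\,\Omega^\bullet_{B\times X/B}(*\mathcal X_B),\qquad K^i=H^i\pi_*\mathbb Q^H_{\mathcal X_B}[\dim\mathcal X_B].
$$
The divisor $\mathcal X_B$ is relatively ample, so its complement is affine over $B$. Hence
$$
N^0=A^n/\delta A^{n-1},\qquad N^i=0\quad(i>0). \tag{2}
$$

Define $E_B\subset K^0$ by letting $E_B(-1)$ be the image of $N^0\to K^0(-1)$. It is a pure Hodge module by (S2) and (S3). Let
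$$
r:A^n\to N^0\to E_B
$$
be the resulting surjection of $\mathcal D_B$-modules.

**Lemma.**

(a) *For $k\gg0$, and for every $k$ if $(*)$ holds, we have*
$$
F_{k-n}E_B=r(A^n_k)\qquad\text{and}\qquad A^n_k\cap\delta A^{n-1}=\delta A^{n-1}_{k-1}.
$$

(b) *Over $P^{sm}$, the Hodge module $E_P$ is the variation $\mathbb W$, and $r$ is the map $\operatorname{Res}$.*

(c) *Let $\rho:V\setminus\{0\}\to P$ be the projection. Then $\rho^*E_P\simeq E_V|_{V\setminus\{0\}}$ as $\mathcal O$-modules.*

*Proof.* (a) Apply (S4) to $M=\mathcal O(*\mathcal X_B)$. The term of $F_{k-n-1}C$ in degree $-a$ is $\Omega^{n-a}_{B\times X/B}((k-a)\mathcal X_B)$ if $k-a\geq1$, and is zero otherwise. In the first case its higher direct images are locally
$$
H^q(X,\Omega_X^{n-a}\otimes L^{k-a})\otimes\mathcal O_B,\qquad q>0 .
$$
They vanish for $k\gg0$ by Serre's theorem, and for every $k$ under $(*)$. So (S4) says that $A^n_k/\delta A^{n-1}_{k-1}$ injects into $N^0$, with image $F_{k-n-1}N^0$. The injectivity is the second formula. By (S1), $F_{k-n-1}N^0$ maps onto $F_{k-n-1}(E_B(-1))=F_{k-n}E_B$, which is the first formula.

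(b) Over $P^{sm}$ the pairs $(X,X_s)$ form a topologically locally trivial family. So (1) restricts to a sequence of flat bundles, whose fibre at $s$ is the Gysin sequence
$$
H^n(X)\to H^n(X\setminus X_s)\to H^{n-1}(X_s)(-1)\to H^{n+1}(X).
$$
The class in $N^0$ of a relative form has as its value at $s$ the de Rham class of its restriction to $X\setminus X_s$. The middle arrow is the residue map, and by exactness its image is the vanishing cohomology. (Changing the normalization of the residue by a nonzero constant affects neither $\mathcal M$ nor $F_k\mathcal M$.)

(c) By (1), the $\mathcal O_B$-module $E_B$ is the cokernel of
$$
R^n\mathrm{pr}_*\,\Omega^\bullet_{B\times X/B}\to R^n\mathrm{pr}_*\,\Omega^\bullet_{B\times X/B}(*\mathcal X_B).
$$
The differentials are $\mathcal O_B$-linear, so this cokernel commutes with flat base change. The map $\rho$ is flat, and it pulls $\mathcal X_P$ back to the part of $\mathcal X_V$ over $V\setminus\{0\}$. ∎

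## 4. Proof of the Proposition

Take $B=V$ and write $E=E_V$. Since $V$ is affine, we identify quasi-coherent sheaves with their global sections. Choose a basis $s_0,\dots,s_d$ of $V$, with coordinates $t_0,\dots,t_d$, and put $\partial_i=\partial/\partial t_i$. The divisor $\mathcal X_V$ has equation $\sigma=\sum t_is_i$. For $k\geq 1$ we therefore have
$$
A^p_k=\mathbb C[t]\otimes H^0(X,\Omega_X^p\otimes L^k)\cdot\sigma^{-k}. \tag{3}
$$
Put $\Gamma_k=H^0(X,\omega_X\otimes L^k)$. Fix $k_0\ge2$ such that part (a) of the Lemma holds for all $k\ge k_0$. In this section $k$ is always at least $k_0$.

Say that an element $m$ of a $\mathcal D_V$-module has *degree* $\ell$ if $\sum t_i\partial_i\,m=\ell m$. Every $\mathcal D_V$-linear map preserves degrees. If $f\in\mathbb C[t]$ is homogeneous and $\eta\in H^0(X,\Omega^p_X\otimes L^k)$, then $f\eta/\sigma^k$ has degree $\deg f-k$. Thus $A^p$, $N^0$ and $E$ are graded by degree. By (3), $A^p_k$ lies in degrees $\ge-k$, and the part of $A^n_k$ of degree $-k$ is $\Gamma_k\,\sigma^{-k}$.

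**Step 1.** *The map $\omega\mapsto r(\omega/\sigma^k)$ is a bijection from $\Gamma_k$ onto the part of $F_{k-n}E$ of degree $-k$.*

It is surjective because $F_{k-n}E=r(A^n_k)$.

Suppose $r(\omega/\sigma^k)=0$. By (1), the kernel of $N^0\to E$ is a quotient of $H^n(X)\otimes\mathbb C[t]$, so it lies in degrees $\ge0$. Since $\omega/\sigma^k$ has degree $-k<0$, its class in $N^0$ is zero. By part (a) of the Lemma, $\omega/\sigma^k\in\delta A^{n-1}_{k-1}$. This space lies in degrees $\ge-k+1$, so $\omega=0$.

**Step 2.** *A filtered endomorphism $e$ of $E$ induces an endomorphism of $\omega_X$.*

The map $e$ preserves both $F$ and degrees. By Step 1 there are unique linear maps $e_k:\Gamma_k\to\Gamma_k$ with
$$
e\big(r(\omega/\sigma^k)\big)=r\big(e_k(\omega)/\sigma^k\big).
$$
Both $e$ and $r$ commute with $\partial_i$, and
$$
\partial_i\,\frac{\omega}{\sigma^k}=-k\,\frac{s_i\,\omega}{\sigma^{k+1}}. \tag{4}
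$$
Hence $e_{k+1}(s_i\omega)=s_i\,e_k(\omega)$. So the $e_k$ form an endomorphism of the graded module $\bigoplus_{k\ge k_0}\Gamma_k$ over the homogeneous coordinate ring of $X$. Since $L$ is very ample, the sheaf associated with this module is $\omega_X$ [Har, II.5.15]. We obtain an $\mathcal O_X$-linear endomorphism of $\omega_X$, given on the open set $\{s_i\neq0\}$ by
$$
\omega/s_i^k\;\longmapsto\; e_k(\omega)/s_i^k .
$$

**Step 3.** *The endomorphism $e$ is a scalar.*

An endomorphism of a line bundle on $X$ is multiplication by a regular function, hence by a constant $c$. Therefore $e_k=c$ for all $k\ge k_0$. By (3), the elements $r(\omega/\sigma^k)$ with $k\geq k_0$ and $\omega\in\Gamma_k$ generate $E$ over $\mathbb C[t]$. So $e=c$. ∎

## 5. Proof of the Theorem

**The module $E_P$ is the intermediate extension of $\mathbb W$.** The Hodge module $E_V$ is semisimple by (S2). By the Proposition, the projection onto any direct summand is $0$ or $1$. Since $\mathcal W\neq0$, parts (b) and (c) of the Lemma show that $E_V$ is nonzero at the generic point of $V$. So $E_V$ is simple with strict support $V$. In particular it is torsion-free.

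The map $\rho$ is faithfully flat, so $E_P$ is torsion-free by part (c). Every simple summand of $E_P$ therefore has strict support $P$. By (S2) and part (b), $E_P$ is the intermediate extension of $\mathbb W$.

**Parts 1 and 2.** Since $E_P$ is torsion-free, the restriction map
$$
E_P\to j_*j^*E_P=j_*\mathcal W
$$
is injective. By part (b), its composite with the surjection $r:A^n\to E_P$ is $\operatorname{Res}$. It therefore identifies $E_P$ with $\mathcal M$. Part 1 follows from (S1) and (S2).

Under $(*)$, part (a) gives
$$
F_kE_P=r(A^n_{k+n})=F_{k+n}\mathcal M
$$
for every $k$. This is part 2.

**Part 3.** Constructibility follows from (S1). Take $B=P$ in (1). By (2), the map
$$
K^i(-1)\to H^{n+1+i}(X)\otimes\mathcal O_P
$$
is an isomorphism for $i>0$. For $i=0$ it is surjective with kernel $E_P(-1)$, and it splits by (S2). We also have $K^{-i}\simeq K^i(i)$ by (S3), and $H^{n+1+i}(X)\simeq H^{n-1-i}(X)$ by the hard Lefschetz theorem. So, as $\mathcal D_P$-modules,
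$$
K^0\simeq\mathcal M\oplus\big(H^{n-1}(X)\otimes\mathcal O_P\big),\qquad K^i\simeq H^{n-1-|i|}(X)\otimes\mathcal O_P\quad(i\ne0).
$$
Since $\mathrm{DR}(\mathcal O_P)=\mathbb C_P[d]$, the decomposition in (S3) becomes
$$
R\pi_*\mathbb C\,[n+d-1]\;\simeq\;\mathrm{DR}(\mathcal M)\;\oplus\;\bigoplus_{i\in\mathbb Z}H^{n-1-|i|}(X,\mathbb C)_P\,[d-i].
$$
Taking cohomology sheaves in degree $k-d$ gives part 3. ∎

## 6. Remarks

1. The proof shows that every simple summand of every $K^i$ on $P$ has strict support $P$. This is [Sch, Theorem C]. Theorems B and D of [Sch] are further statements about the sheaves $F_k\mathcal M$; we neither use nor reprove them.

2. The Proposition does not assume $\mathcal W\neq0$, and Step 1 shows that $E_V\neq0$. So $E_V$ is always a simple Hodge module. The hypothesis $\mathcal W\neq0$ only ensures that its support is all of $V$.

3. One may define $\mathcal M$ with holomorphic coefficients along $P$. The analytification of $E_P$ is a union of torsion-free coherent sheaves, so it embeds in the analytic direct image of $\mathcal W$. The resulting filtered module is therefore the analytification of $(\mathcal M,F)$, and the theorem holds for it as well.
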